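\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\newcommand{\co}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}

\title{Embeddings between the division algebras on Artin's list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero. For any two division algebras on Artin's list of noncommutative surfaces that are infinite-dimensional over their centres, we determine whether the first embeds in the second. This solves a problem raised by Bell, Ingalls and Ramkumar. For Sklyanin division algebras and skew function fields of elliptic curves we also find all the degrees of such embeddings, and we deduce that every endomorphism of one of these algebras is an automorphism. Finally, we answer another question of the same authors by showing that the Kodaira dimension of an order can drop under an embedding that preserves the period.
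\end{abstract}
\maketitle

\section{Introduction}

Once a class of varieties has been classified birationally, the next problem is to decide which of its members dominate which others. Birational invariants give necessary conditions, but for surfaces they rarely give a complete answer. Ruled surfaces are an exception: $Y\times\mathbb P^1$ dominates $X\times \mathbb P^1$ exactly when the curve $Y$ dominates the curve $X$. In this paper we give an equally complete answer for the known noncommutative surfaces that are not finite over their centres.

Throughout, $k$ is an algebraically closed field of characteristic zero, and algebras and their homomorphisms are over $k$. The function field of a noncommutative projective surface is a division algebra, and a dominant rational map corresponds to an embedding. Artin \cite{Art} conjectured that such a division algebra is either finite-dimensional over its centre or belongs to one of the following families.
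\begin{enumerate}
\item $D(X)=k(X)(x;\delta)$, where $X$ is a smooth projective curve and $\delta\neq0$ is a derivation. This is the quotient division ring of the ring of differential operators on $X$. For $X=\mathbb P^1$ it is the Weyl division algebra.
\item $Q(q)=k(z)(t;\sigma)$, where $\sigma(z)=qz$ and $q\in k^\times$ is not a root of unity.
\item $R(C,\tau)=k(C)(t;\sigma)$, where $C$ is an elliptic curve, $\tau\in C$ is a point of infinite order, and $(\sigma f)(z)=f(z+\tau)$.
\item The Sklyanin division algebra $S(C,\tau)$. This is the fixed ring of the involution $\iota$ of $R(C,\tau)$ given by $(\iota f)(z)=f(-z)$ and $\iota(t)=t^{-1}$.
\end{enumerate}
The description of Sklyanin division algebras as fixed rings is due to Van den Bergh. It is recorded in \cite{Art} and \cite[\S3]{BIR}, and Rains \cite{Ra} develops the corresponding realization by symmetric difference operators. We take it as our definition of $S(C,\tau)$.

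Bell, Ingalls and Ramkumar \cite{BIR} proved that if $D(X)$ embeds in $D(Y)$ then the genus of $X$ is at most that of $Y$, as conjectured in \cite{BSm}. They also observed that $Q(q)$ embeds in no $D(Y)$, and that there are no embeddings in either direction between these four families and the function fields of surfaces finite over their centres. They proposed the study of embeddings across the whole list, and noted that for Sklyanin division algebras they knew only the defining inclusion $S(C,\tau)\subseteq R(C,\tau)$. Our main result settles every case.

\begin{thm}\label{thm:main}
Let $D_1$ and $D_2$ belong to the families {\rm(1)--(4)}. Then $D_1$ embeds in $D_2$ if and only if one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $D_1=D(X)$, $D_2=D(Y)$, and there is a nonconstant morphism $Y\to X$.
\item $D_1=Q(q)$, $D_2=Q(q')$, and $q$ is an integer power of $q'$.
\item The pair $(D_1,D_2)$ is one of
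\[(R(C,\tau),R(C',\tau')),\qquad (S(C,\tau),S(C',\tau')),\qquad (S(C,\tau),R(C',\tau')),\]
and there is an isogeny $\phi:C'\to C$ with $\phi(\tau')=\tau$.
\end{enumerate}
\end{thm}

If $D_1\subseteq D_2$ both belong to these families, then $D_2$ is finite-dimensional as a left $D_1$-vector space (\cite[Theorem 1.4]{Be}, \cite[Corollary 35]{Sch}; see \cite[\S3]{BIR}). We call this dimension the \emph{degree} of the embedding. Lauritzen and Thomsen \cite{LT} have recently shown that it equals the right dimension. In case (c) the isogeny $\phi$ is unique, because a nonzero isogeny cannot kill $\tau'$. It turns out to determine all possible degrees.

\begin{thm}\label{thm:deg}
Let $\phi:C'\to C$ be an isogeny with $\phi(\tau')=\tau$, and put
\[\cD=\Big\{\frac{\deg\phi}{e}\ :\ e\ge1 \text{ and } \phi=e\psi\text{ for some isogeny }\psi:C'\to C\Big\}.\]
The set of degrees of embeddings $R(C,\tau)\to R(C',\tau')$ is $\cD$, and so is the set of degrees of embeddings $S(C,\tau)\to S(C',\tau')$. The set of degrees of embeddings $S(C,\tau)\to R(C',\tau')$ is $\{d+d': d,d'\in\cD\}$.
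\end{thm}

For example, $S(C,2\tau)$ embeds in $R(C,\tau)$ with degrees $4$, $6$ and $8$, and with no others. The embeddings of degree $6$ do not extend to $R(C,2\tau)$. Taking $\phi$ to be the identity in Theorem \ref{thm:deg} gives a birational analogue of the Dixmier conjecture.

\begin{cor}\label{cor:end}
Every endomorphism of $S(C,\tau)$ or of $R(C,\tau)$ is an automorphism.
\end{cor}

The corresponding statement is false for the Weyl division algebra, and Fryer \cite{Fr} showed that it is false for $Q(q)$.

Our main tool is the theory of discrete valuations with commutative residue field, which Artin \cite{Art} used to distinguish the families up to isomorphism. Such a valuation restricts to any noncommutative division subalgebra, and this already gives some obstructions to embeddings. The difficulty lies in the other direction, since a valuation need not extend along a finite extension of division rings. We prove that valuations do extend from subalgebras of $R(C,\tau)$, and that the classical formula $d=\sum ef$ holds. The proof studies the dynamics of $t$ acting on a completion, and it works because translation by $\tau$ has no periodic points. To realize all the degrees in Theorem \ref{thm:deg}, we construct embeddings from a compatible pair of first-order difference equations on $C\times C'$. Part (a) of Theorem \ref{thm:main} comes from a refinement of the reduction modulo primes used in \cite{BIR}.

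The theorems are proved in \S2. In \S3 we answer Question 1 of \cite{BIR}, which concerns algebras finite over their centres, and we state the problems that remain open.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:deg}}

A \emph{prime divisor} of a division algebra $E$ is a surjective valuation $w:E^\times\to\mathbb Z$, trivial on $k$, whose residue ring $k(w)$ is commutative. All elements of value one induce the same automorphism $\sigma_w$ of $k(w)$ by conjugation. We call it the \emph{twist} of $w$.

Let $v$ be a prime divisor of $D$ and let $E\subseteq D$ be a noncommutative division subalgebra. Then $v$ is nontrivial on $E$, since otherwise $E$ would embed in $k(v)$. Hence $v|_E=e_vw$ for an integer $e_v\ge1$ and a prime divisor $w$ of $E$. We say that $v$ \emph{lies over} $w$, and we put $f_v=[k(v):k(w)]$. The automorphism $\sigma_v^{e_v}$ restricts to $\sigma_w$.

An algebra $K(t;\sigma)$ has prime divisors $v_0$ and $v_\infty$, obtained by expanding in powers of $t$ and of $t^{-1}$. Both have residue field $K$, and their twists are $\sigma$ and $\sigma^{-1}$. On $R(C,\tau)$ they are exchanged by $\iota$, so they agree on $S(C,\tau)$. On $D(Y)$, the negative of the order in $x$ is a prime divisor with residue field $k(Y)$ and trivial twist.

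We begin with a lemma from linear algebra. Let $\widehat E$ be a division ring that is complete for a discrete valuation, with valuation ring $\co$ and uniformizer $\pi$. Let $U$ be a finite-dimensional left $\widehat E$-vector space, with its natural topology. A \emph{lattice} is a finitely generated $\co$-submodule that spans $U$. We write linear operators on the right, and we call an operator \emph{bounded} if it maps some lattice into itself.

\begin{lem}\label{lem:op}
Let $a$ be an invertible linear operator on $U$, and let
\[U_a=\{u\in U: ua^{-n}\to0\text{ as }n\to\infty\}.\]
Then $a$ is bounded on $U/U_a$.
\end{lem}

\begin{proof}
We first recall that an $\co$-submodule $N$ containing no line is finitely generated. Otherwise, for a lattice $L$, none of the closed submodules $L\cap\pi^nN$ lies in $\pi L$. Since $L$ is complete and each $L/\pi^jL$ has finite length, these submodules have a nonzero common element, and it spans a line in $N$.

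Now put $M=\sum_{n\ge0}La^n$, and let $U'$ be the largest subspace of $U$ contained in $M$. Then $U'$ is stable under $a$, and $M/U'$ is an $a$-stable lattice in $U/U'$. It therefore suffices to show that $U'\subseteq U_a$.

The module $M$ is finitely generated over the noetherian polynomial ring $\co[T]$, with $T$ acting as $a$. Hence so is $U'$, and $U'=\sum_{n\ge0}L'a^n$ for some lattice $L'$ of $U'$. Thus $L'\subseteq\pi\sum_{n=0}^mL'a^n$ for some $m\ge1$. By Nakayama's lemma the term $n=0$ may be omitted. Putting $L''=\sum_{j=0}^{m-1}L'a^{-j}$, we obtain $L'a^{-m}\subseteq\pi L''$. It follows that $L''a^{-1}\subseteq L''$ and $L''a^{-m}\subseteq\pi L''$, so $U'\subseteq U_a$.
\end{proof}

We can now prove the extension theorem. Note that $E$ is not assumed to be on Artin's list.

\begin{prop}\label{prop:ef}
Let $E$ be a division subalgebra of $R=R(C,\tau)$ over which $R$ has finite left dimension $d$, and let $w$ be a prime divisor of $E$. Then
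\[d=\sum_v e_vf_v,\]
where $v$ runs over those of $v_0$ and $v_\infty$ that lie over $w$. In particular, at least one of them lies over $w$.
\end{prop}

\begin{proof}
Write $K=k(C)$, let $\widehat E$ be the completion of $E$ at $w$, and let $V=\widehat E\otimes_ER$. This is a left $\widehat E$-vector space of dimension $d$, on which $R$ acts linearly from the right.

We first show that $K$ preserves a lattice in $V$. Let $W$ be a composition factor of $V$ as an $(\widehat E,K)$-bimodule. For $a\in K^\times$ the subspace $W_a$ is $K$-stable, so it is $0$ or $W$. By Lemma \ref{lem:op}, either $a$ or $a^{-1}$ is bounded on $W$. Commuting bounded operators preserve a common lattice. Hence the elements of $K$ that are bounded on $W$ form a valuation ring $\co_W$ of $K$ containing $k$.

Right multiplication by $t$ is a semilinear automorphism of $V$, so $\sigma$ permutes the finitely many rings $\co_W$. As $\sigma$ has no periodic point on $C$, each $\co_W$ equals $K$. Thus every element of $K$ is bounded on every composition factor, and hence on $V$.

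Choose $g\in K\setminus k$ and a lattice $L$ with $Lg\subseteq L$. If $0\ne a\in k[g]$ then $La\subseteq L$. In fact $La=L$, since otherwise the length of $La^{-n}/L$ would tend to infinity, although $a^{-1}$ is bounded. So $L$ is stable under $k(g)$. Since $[K:k(g)]$ is finite, $LK$ is a $K$-stable lattice.

Next let
\[V^+=\{u\in V:ut^n\to0\},\qquad V^-=\{u\in V:ut^{-n}\to0\}.\]
These subspaces are stable under $K$, because $uat^n=ut^n\sigma^{-n}(a)$ and $K$ preserves a lattice. They are therefore stable under $K[t^{\pm1};\sigma]$, and so under $R$, by finite-dimensionality. Their intersection is zero, because an operator and its inverse cannot both be topologically nilpotent on a nonzero finite-dimensional space.

By Lemma \ref{lem:op}, both $t$ and $t^{-1}$ are bounded on $V/(V^++V^-)$. Hence $K[t^{\pm1};\sigma]$ preserves a lattice $L$ in this quotient, and it acts on the finite-dimensional $k(w)$-vector space $L/\pi L$. This ring is simple and satisfies no polynomial identity, while $k(w)$ is commutative. So $L=0$, and
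\[V=V^+\oplus V^-.\]

Suppose that $V^+\ne0$. There is a lattice $L$ in $V^+$ that is stable under $K[t;\sigma]$, and the lattices $Lt^n$ form a basis of neighbourhoods of zero. The action of $R$ on $V^+$ therefore extends to $\widehat R=K((t;\sigma))$. Let $u$ be the component of $1\otimes1$ in $V^+$. It generates $V^+$ as an $(\widehat E,R)$-bimodule, and $au=ua$ for all $a\in E$.

The set $\{r\in\widehat R:ur\in L\}$ is a nonzero proper right $K[[t;\sigma]]$-submodule of $\widehat R$. Hence there is an integer $j$ such that $ur\in Lt^n$ if and only if $v_0(r)\ge n+j$. So $r\mapsto ur$ is a homeomorphism from $\widehat R$ onto its image, and the image is complete and thus closed. The image is stable under left multiplication by $E$, hence by $\widehat E$, and so it is all of $V^+$. For $a\in E$, the identity $a^nu=ua^n$ shows that $w(a)>0$ if and only if $v_0(a)>0$. Thus $v_0$ lies over $w$, and
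\[\dim_{\widehat E}V^+=\dim_{\widehat E}\widehat R=e_{v_0}f_{v_0}.\]

Conversely, if $v_0$ lies over $w$, then multiplication gives a nonzero continuous map $V\to\widehat R$ that commutes with $t$. It kills $V^-$, so $V^+\ne0$. The same arguments apply to $V^-$ and $v_\infty$, and the result follows.
\end{proof}

The next three lemmas give the necessary conditions in Theorem \ref{thm:main}. The first part of the first one recovers the description of prime divisors in \cite{Art}.

\begin{lem}\label{lem:ell}
The only prime divisors of $R(C,\tau)$ are $v_0$ and $v_\infty$. The only prime divisor of $S(C,\tau)$ is their common restriction, which has residue field $k(C)$ and twist $\sigma$.

If either of these algebras embeds in a member $D_2$ of the families {\rm(1)--(4)}, then $D_2$ is $R(C',\tau')$ or $S(C',\tau')$ for some $(C',\tau')$. Moreover, for each prime divisor $v$ of $D_2$ there is an isogeny $\psi:C'\to C$ of degree $f_v$ with $e_v\psi(\tau')=\tau$.
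\end{lem}

\begin{proof}
Apply Proposition \ref{prop:ef} to $E=R(C,\tau)$, where $d=1$, and to $E=S(C,\tau)$, where $d=2$. In the second case $v_0$ and $v_\infty$ lie over the same prime divisor, so $e_{v_0}=f_{v_0}=1$. This proves the first two assertions.

Now let $v$ be one of the prime divisors of $D_2$ described above. Then $k(C)\subseteq k(v)$, and $\sigma_v^{e_v}$ restricts to translation by $\pm\tau$. This excludes $D(Y)$, where the twist is trivial, and $Q(q')$, where the residue field is rational. So $k(v)=k(C')$, and the inclusion of fields is a morphism $\psi_1:C'\to C$ of degree $f_v$ with $\psi_1(z+e_v\tau')=\psi_1(z)\pm\tau$. Take $\psi=\pm(\psi_1-\psi_1(0))$.
\end{proof}

\begin{lem}\label{lem:rel}
Let $D_2$ belong to the families {\rm(1)--(4)}.
\begin{enumerate}[{\rm(i)}]
\item If $ab-ba=1$ has a solution in $D_2$, then $D_2$ belongs to family {\rm(1)}.
\item If $ab=qba$ has a solution in $D_2^\times$ and $q$ is not a root of unity, then $D_2=Q(q')$ and $q$ is an integer power of $q'$.
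\end{enumerate}
\end{lem}

\begin{proof}
(i) The algebras in families (2)--(4) embed in $K((t;\sigma))$, where $\sigma$ is $z\mapsto q'z$ on $k(z)$ or a translation of infinite order. For $a=\sum a_it^i$ and $b=\sum b_it^i$, the constant term of $ab-ba$ is the finite sum $\sum_i(c_i-\sigma^{-i}c_i)$, where $c_i=a_i\sigma^i(b_{-i})$. A solution would thus give $g\in K$ with $\sigma g-g=1$. The poles of $g$ form a finite $\sigma$-stable set, so $g$ is a Laurent polynomial in $z$ or a constant. In either case $\sigma g-g$ has zero constant term, a contradiction.

(ii) Let $v$ be one of the prime divisors of $D_2$ described above. Replacing $a$ and $b$ by monomials in $a$ and $b$, with exponent matrix in ${\rm SL}_2(\mathbb Z)$, preserves the relation. So we may assume that $v(b)=0$. If $m=v(a)$, then the residue $\bar b$ satisfies $\sigma_v^m(\bar b)=q\bar b$. Hence $\sigma_v^m\ne1$, and $\bar b$ is a nonconstant function whose divisor is $\sigma_v^m$-invariant. This is possible only if $D_2=Q(q')$ and $\bar b$ is a scalar multiple of a power of $z$. Then $q$ is a power of $q'$.
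\end{proof}

In the following lemma we pass to centres in characteristic $p$, as in \cite{BIR}. The additional observation is that the order of an element can be read off from its $p$-th power.

\begin{lem}\label{lem:p}
If $X$ has positive genus and $D(X)\subseteq D(Y)$, then every nonzero element of $k(X)$ has order zero in $D(Y)$.
\end{lem}

\begin{proof}
Let $a\in k(X)$ be nonconstant. Write $k(X)=k(a,b)$, with irreducible relation $\Phi(a,b)=0$, and let $\partial=d/da\in D(X)$. Then
\begin{equation}\label{eq:rel}
[a,b]=0,\qquad\Phi(a,b)=0,\qquad[\partial,a]=1,\qquad[[\partial,b],b]=0.
\end{equation}
Write $D(Y)=K(x;\delta)$, where $K=k(Y)$ and $\delta=d/dy$ for some $y\in K$. Express each of $a$, $b$ and $\partial$ as $P_1^{-1}P_2$, with $P_1,P_2\in K[x;\delta]$ and $P_1$ monic.

Choose a smooth affine open subset of $Y$ on which $\delta$, $y$, the coefficients of these polynomials, and the inverse of the leading coefficient of $a$ are all regular. Its coordinate ring has a $\delta$-stable model $A$, containing all these functions, over a finitely generated subring $k_0\subseteq k$ that contains the coefficients of $\Phi$. For a sufficiently general homomorphism $k_0\to\overline{\mathbb F}_p$, the ring $\bar A=A\otimes_{k_0}\overline{\mathbb F}_p$ is a one-dimensional domain, and $\bar\Phi$ is irreducible and defines a curve of the same geometric genus as $X$. Let $\bar K$ be the field of fractions of $\bar A$.

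The elements $a$, $b$ and $\partial$ lie in the ring $A((x^{-1};\delta))$. Reducing coefficients gives elements $\bar a,\bar b,\bar\partial$ of $\bar D=\bar K(x;\delta)$ that satisfy (\ref{eq:rel}), and $\bar a$ has the same order as $a$. Since $\delta=d/d\bar y$, the algebra $\bar D$ has dimension $p^2$ over its centre $Z=\bar K^p(x^p)$ (compare \cite[Lemma 2.4]{BIR}).

The elements $\bar a^i\bar\partial^j$ with $0\le i,j<p$ are linearly independent over $Z$, as one sees by taking commutators with $\bar a$ and $\bar\partial$. Hence they span $\bar D$. By (\ref{eq:rel}), both $\bar a^p$ and $\bar b^p$ commute with $\bar a$ and $\bar\partial$, so they lie in $Z$.

As $\bar a$ is not central, it is transcendental over $\overline{\mathbb F}_p$. Thus $\bar a^p$ and $\bar b^p$ generate the function field of a Frobenius twist of the curve $\bar\Phi=0$. This curve has positive genus, so every map to it from the projective line over $\bar K^p$ is constant. Therefore $\bar a^p\in\bar K^p$, and $a$ has order zero.
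\end{proof}

It remains to construct embeddings. Suppose that $\psi:C'\to C$ is an isogeny with $e\psi(\tau')=\tau$. Then
\begin{equation}\label{eq:std}
g\mapsto g\circ\psi\quad(g\in k(C)),\qquad t\mapsto t^e
\end{equation}
defines an embedding $R(C,\tau)\to R(C',\tau')$. It commutes with $\iota$, and by Proposition \ref{prop:ef} its degree is $e\deg\psi$. Our last lemma gives embeddings of $S(C,\tau)$ of a different kind. The difference equations in its proof are of the type satisfied by products of elliptic gamma functions, as in \cite{Ra}.

\begin{lem}\label{lem:exotic}
Let $\psi,\psi':C'\to C$ be isogenies with $e\psi=e'\psi'=\phi$, where $e\ne e'$ are positive integers and $\phi(\tau')=\tau$. Then there is an embedding $S(C,\tau)\to R(C',\tau')$ for which the residue degrees of $v_0$ and $v_\infty$ are $\deg\psi$ and $\deg\psi'$, in some order.
\end{lem}

\begin{proof}
Let $(z,c)$ denote a point of $C\times C'$. Put $\alpha=\psi(\tau')$ and $\beta=\psi'(\tau')$, so that $e\alpha=e'\beta=\tau$. Define a divisor on $C\times C'$ by
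\[\cA_\psi=\sum_{j=0}^{e-1}[z=-\psi(c)-j\alpha]-\sum_{j=1}^{e}[z=\psi(c)-j\alpha],\]
and define $\cA_{\psi'}$ in the same way using $e'$ and $\beta$.

On $C\times\{c\}$, each of these divisors has degree zero and sum $\tau-2\phi(c)$. Each changes sign under the involution $z\mapsto-z-\tau$, and so restricts to zero on $\{z_0\}\times C'$, where $2z_0=-\tau$. By the seesaw principle, $\cA_\psi-\cA_{\psi'}$ is the divisor of a rational function $A$, which we may normalize by $A(z_0,c)=1$.

Let $\wp\in k(C)$ be an even function of degree two with its pole at $0$, and put
\[B(z,c)=\frac{\wp(z)-\wp(\psi(c))}{\wp(z)-\wp(\psi'(c))}.\]
We claim that
\begin{equation}\label{eq:coc}
A(z,c)\,A(-z-\tau,c)=1,\qquad \frac{A(z,c+\tau')}{A(z,c)}=\frac{B(z+\tau,c)}{B(z,c)}.
\end{equation}
In the first identity both sides have trivial divisor. For the second, replacing $c$ by $c+\tau'$ changes $\cA_\psi$ by
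\[[z+\tau=\psi(c)]+[z+\tau=-\psi(c)]-[z=\psi(c)]-[z=-\psi(c)],\]
and similarly for $\psi'$. So again the two sides have the same divisor. In both identities each side equals $1$ at $z=z_0$, because $z_0+\tau=-z_0$ and $B$ is even in $z$. This proves the claim.

Write $F=k(C)$, $K=k(C')$ and $R'=R(C',\tau')=K(s;\sigma')$, and let $T=K[s^{\pm1};\sigma']$. We let $F$ and $K$ act on $k(C\times C')$ by multiplication, and we set
\[(t\cdot h)(z,c)=A(z,c)h(z+\tau,c),\qquad(s\cdot h)(z,c)=B(z,c)h(z,c+\tau').\]
By (\ref{eq:coc}), this defines commuting actions of $F[t^{\pm1};\sigma]$ and $T$. Moreover, the substitution $z\mapsto-z$ commutes with $T$ and conjugates $t$ to $t^{-1}$. Hence the field $K(\wp)$ of even functions carries commuting actions of $T$ and of the fixed ring $\cH=F[t^{\pm1};\sigma]^\iota$.

Induction on the degree in $t$ shows that $\cH$ is generated by $k(\wp)$ and the elements $X_b=bt+\iota(b)t^{-1}$ with $b\in F$. The ring $\cH$ is simple, since it is a corner of the simple skew group ring of the infinite dihedral group acting on $F$. Its quotient division ring is $S(C,\tau)$, by Faith's theorem on fixed rings of Ore domains \cite{Fa}.

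For $j\in\mathbb Z$ put $u_j=\wp(\psi(c)+j\alpha)$ and $u_j'=\wp(\psi'(c)+j\beta)$. These elements of $K$ are nonconstant, and they are pairwise distinct because $\psi\ne\pm\psi'$. For $n\ge0$ we have
\[s^n\cdot1=\prod_{j=0}^{n-1}\frac{\wp-u_j}{\wp-u'_j},\qquad s^{-n}\cdot1=\prod_{j=1}^{n}\frac{\wp-u'_{-j}}{\wp-u_{-j}}.\]
So $U_1=T\cdot1$ is a free $T$-module of rank one. It consists of the rational functions of $\wp$ that have at most simple poles at $u'_0,u'_1,\ldots$ and $u_{-1},u_{-2},\ldots$, and are regular at all other points, including infinity.

Let $U=k(\wp)U_1$. This is the $T$-module obtained by also allowing arbitrary poles at the points of $\mathbb P^1(k)$. Since $B$ is a unit at those points, every element of $U/U_1$ lies in a $T$-submodule that is finite-dimensional over $K$. Hence $U/U_1$ is torsion, and $R'\otimes_TU$ is one-dimensional over $R'$, with basis $1$.

The module $U$ is stable under $\cH$. Indeed, $X_b\cdot1$ is the sum of $bA$ and its image under $z\mapsto-z$. The poles of $A$ are simple and lie over $u_{-1},\ldots,u_{-e}$ and $u'_0,\ldots,u'_{e'-1}$, so $X_b\cdot1\in U$. Since $X_b$ commutes with $T$, and $X_bg=X_{b\sigma(g)}$ for $g\in k(\wp)$, we obtain $X_bU\subseteq U$.

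We therefore have a homomorphism from $\cH$ to ${\rm End}_{R'}(R'\otimes_TU)=(R')^{\rm op}$. It is injective because $\cH$ is simple, so it extends to $S(C,\tau)$. Finally, $(R')^{\rm op}\cong R'$, by fixing $K$ and inverting $s$.

To find the residue degrees, note that $(\wp-u_0')(s\cdot1)=\wp-u_0$. This gives
\[\wp\cdot1=(s-1)^{-1}(u_0's-u_0)\cdot1\]
in $R'\otimes_TU$. The residues of $(s-1)^{-1}(u_0's-u_0)$ at $v_0$ and $v_\infty$ are $u_0$ and $u'_{-1}$. They generate subfields of index $2\deg\psi$ and $2\deg\psi'$ in $K$. By Lemma \ref{lem:ell}, the residue of $\wp$ generates a subfield of index two in the residue field of the prime divisor of $S(C,\tau)$. The result follows.
\end{proof}

We now assemble the proofs of the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are sufficient. In case (a), a derivation of $k(X)$ extends to the finite extension $k(Y)$. In case (b), if $q=(q')^n$ then $z\mapsto z$, $t\mapsto t^n$ defines an embedding. In case (c), use (\ref{eq:std}) with $\psi=\phi$ and $e=1$, and restrict to fixed rings where necessary.

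Conversely, suppose that $D_1\subseteq D_2$. If $D_1=D(X)$, then $D_2=D(Y)$ for some $Y$, by Lemma \ref{lem:rel}(i). If $X$ has genus zero, then $Y$ dominates it. Otherwise Lemma \ref{lem:p} shows that $k(X)$ embeds in the residue field $k(Y)$, so again $Y$ dominates $X$. If $D_1=Q(q)$, then (b) holds by Lemma \ref{lem:rel}(ii).

If $D_1$ is $R(C,\tau)$ or $S(C,\tau)$, then by Lemma \ref{lem:ell} the algebra $D_2$ is $R(C',\tau')$ or $S(C',\tau')$, and the required isogeny is $\phi=e_v\psi$. It remains to exclude an inclusion $R(C,\tau)\subseteq S(C',\tau')$. In that case the two prime divisors of $R(C',\tau')$ would lie over the same prime divisor of $R(C,\tau)$. Neither would lie over the other prime divisor of $R(C,\tau)$, contradicting Proposition \ref{prop:ef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Let $D_1$ be $R(C,\tau)$ or $S(C,\tau)$, embedded in $R'=R(C',\tau')$, and let $v$ be $v_0$ or $v_\infty$. By Lemma \ref{lem:ell} and the uniqueness of $\phi$, we have $\phi=e_v\psi$ for an isogeny $\psi$ of degree $f_v$. Hence
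\begin{equation}\label{eq:ef}
e_v^2f_v=\deg\phi\qquad\text{and}\qquad e_vf_v=\frac{\deg\phi}{e_v}\in\cD.
\end{equation}

We now apply Proposition \ref{prop:ef}. If $D_1=R(C,\tau)$, then exactly one of $v_0$ and $v_\infty$ lies over each of its two prime divisors, so the degree lies in $\cD$. If $D_1=S(C,\tau)$, then both lie over its unique prime divisor, so the degree is $e_{v_0}f_{v_0}+e_{v_\infty}f_{v_\infty}$. If moreover $D_1\subseteq S(C',\tau')$, these two terms are equal, because $\iota$ fixes $D_1$ and exchanges $v_0$ and $v_\infty$. Since $R'$ has degree two over $S(C',\tau')$, the degree of $S(C',\tau')$ over $D_1$ lies in $\cD$. Thus every degree belongs to the stated set.

Conversely, let $\phi=e\psi$. The embedding (\ref{eq:std}) has degree $e\deg\psi=(\deg\phi)/e$, and so does the induced embedding of fixed rings. The composite $S(C,\tau)\subseteq R(C,\tau)\to R'$ has twice this degree. Finally, suppose also that $\phi=e'\psi'$ with $e'\ne e$. For the embedding of Lemma \ref{lem:exotic}, equation (\ref{eq:ef}) shows that the ramification indices are $e$ and $e'$. Its degree is therefore $(\deg\phi)/e+(\deg\phi)/e'$.
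\end{proof}

\section{Additional remarks about embeddings}

The only embeddings between algebras on Artin's list that are not covered above are those between algebras finite over their centres. These include all dominant rational maps of commutative surfaces, so one cannot expect a criterion like Theorem \ref{thm:main}. One can still ask whether birational invariants are monotone.

Let $D$ be a division algebra that is finite over the function field of a surface. Following Chan and Ingalls \cite{CI}, choose a smooth projective model $Z$ of the centre on which a maximal order in $D$ is terminal. Let $\Delta=\sum(1-1/m_i)\Delta_i$, where $D$ ramifies along the curves $\Delta_i$ with indices $m_i$. The Kodaira dimension $\kappa(D)$ is the Iitaka dimension of $K_Z+\Delta$. We may take $Z$ to dominate any given model.

Question 1 of \cite{BIR} asks whether $\kappa(D_1)\le\kappa(D_2)$ whenever $D_1\subseteq D_2$ have the same period. Grieve and Ingalls \cite{GI} study this inequality under a condition on the ramification. In general it fails as badly as possible.

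\begin{prop}\label{prop:kod}
For each $n\ge2$ there are division algebras $D_1\subseteq D_2$ of period $n$, whose centres are rational function fields in two variables, such that $\kappa(D_1)=2$ and $\kappa(D_2)=-\infty$.
\end{prop}

\begin{proof}
Let $K=k(u,y)$ and $L=k(x,y)$, where $x^n=u$. Let $g\in k[u,y]$ be a general polynomial of degree $m$, where $m(1-1/n)>3$. It defines a smooth curve $\Gamma\subseteq\mathbb P^2$ on which $u$ has a simple zero. Consider the sum of symbols
\[\gamma=(y,1+u)_n+(u,g)_n\in{\rm Br}(K).\]
Its image in ${\rm Br}(L)$ is $(y,1+x^n)_n$. This class has order $n$, because its residue along $y=0$ does. So $\gamma$ also has order $n$.

By de Jong's theorem \cite{dJ}, period equals index over the function field of a surface. Hence $\gamma$ is represented by a division algebra $D_1$ of dimension $n^2$ over $K$. The algebra $D_2=D_1\otimes_KL$ has dimension $n^2$ over $L$ and period $n$, so it is also a division algebra.

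The residue of $\gamma$ along $\Gamma$ is the class of $u^{\pm1}$, which has order $n$. On a smooth model $Z\to\mathbb P^2$ we thus have $\Delta\ge(1-1/n)\widetilde\Gamma$, where $\widetilde\Gamma$ is the strict transform of $\Gamma$. Since $\Gamma$ is smooth, $K_Z+\Delta$ is at least the pullback of the ample divisor $K_{\mathbb P^2}+(1-1/n)\Gamma$. Hence $\kappa(D_1)=2$.

For $D_2$, consider the ruling by the curves on which $x$ is constant. The only ramified curves that meet a general fibre are $y=0$ and $y=\infty$. So $K_Z+\Delta$ has degree $-2+2(1-1/n)<0$ on a general fibre, and $\kappa(D_2)=-\infty$.
\end{proof}

Theorem \ref{thm:deg} does not describe the degrees in cases (a) and (b) of Theorem \ref{thm:main}. Corollary \ref{cor:end} has no analogue in case (b), since $Q(q)$ has an endomorphism of degree two \cite{Fr}. The proof of Proposition \ref{prop:ef} also breaks down there, because $z\mapsto qz$ has fixed points.

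\begin{quest}
Does $Q(q)$ have an endomorphism of every positive degree?
\end{quest}

Our results concern embeddings whose source is already known to be on Artin's list. The main problem we leave open is whether this assumption is automatic. Proposition \ref{prop:ef} gives some information. Let $E$ be a division subalgebra of finite index in $R(C',\tau')$. Then $E$ has either one or two prime divisors. Their residue fields have finite index in $k(C')$ and are stable under a translation of infinite order, so they are elliptic. The number of prime divisors, together with a residue field and its twist, singles out one algebra $S(C,\tau)$ or $R(C,\tau)$ as the only member of the list to which $E$ could be isomorphic. We have not been able to prove that it is.

\begin{quest}
Does every noncommutative division subalgebra of a member of the families (1)--(4) again belong to one of these families?
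\end{quest}

An affirmative answer would be a noncommutative form of Castelnuovo's theorem on unirational surfaces. Combined with Theorem \ref{thm:main}, it would classify all noncommutative division subalgebras of these algebras up to isomorphism.

\end{document}
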